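\documentclass[12pt,headings=big]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\addtokomafont{title}{\rmfamily\itshape}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\fX}{\mathcal{X}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}

\title{Sharp high-temperature estimates for intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far a potential may be from a constant before its transfer operator can lose its spectral gap, in the three settings where Kloeckner gave effective bounds. For the Pomeau-Manneville family, the optimal bound on the Lipschitz constant is $1.0789\dots$, the solution of $\sum_{n\ge1}e^{-\beta(n-1+2^{-n})}=1$. For $2$-to-$1$ unimodal maps, a potential of total variation $v<\log2$ has a spectral gap of size $1-e^v/2$, and both the range and the size are optimal for every such map. For maps with $k$ inverse branches that are backward $\theta$-contracting on average, the optimal bound on the normalized H\"older constant is $\log(1/\theta)$ if $k\theta\ge1$, and is infinite otherwise.
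\end{abstract}

\section{Introduction}

In the presence of a neutral fixed point, a H\"older potential that favors this point strongly enough causes a phase transition \cite{PS,Sarig}. Potentials close to a constant, which form the ``high-temperature'' regime, still give the transfer operator a spectral gap \cite{CV}. Using quantitative perturbation theory, Kloeckner \cite{K:HT} obtained explicit radii for this regime, uniform over large families of maps, as a step toward locating its frontier.

We find the optimal radius in each of the settings of \cite{K:HT}. Our arguments rest on positivity and on the comparison of backward orbits, and use no perturbation theory.

\paragraph{Transfer operators.}

All maps $T:\Omega\to\Omega$ below come with $k\ge2$ \emph{inverse branches}: measurable maps $b_1,\dots,b_k:\Omega\to\Omega$ such that $T^{-1}(x)=\{b_1(x),\dots,b_k(x)\}$ outside a countable set. As in \cite{K:HT}, the transfer operator of a bounded potential $\varphi:\Omega\to\mathbb R$ is
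\[\rL_\varphi f(x)=\frac1k\sum_{j=1}^k e^{\varphi(b_j(x))}f(b_j(x)).\]
We set $\osc\varphi=\sup\varphi-\inf\varphi$ and
\[\lambda_\varphi=\lim_{n\to\infty}\lVert\rL_\varphi^n\one\rVert_\infty^{1/n}\in[e^{\inf\varphi},e^{\sup\varphi}],\]
so that $\log(k\lambda_\varphi)$ plays the role of the pressure. The size and the constant of a spectral gap are recalled in Definition \ref{defi:gap}.

\paragraph{Intermittent maps.}

For $q>0$, the Pomeau-Manneville map of $[0,1]$ is
\[T_q(x)=\begin{cases}x(1+(2x)^q)&\text{if }x\in[0,\frac12),\\ 2x-1&\text{if }x\in[\frac12,1].\end{cases}\]
By \cite[Theorem 1.2]{K:HT}, there is a spectral gap on Lipschitz functions for all $q$ when $\Lip(\varphi)\le0.0014$. Our first result gives the best possible constant.

\begin{theo}\label{theo:mainPM}
Let $\beta_1=1.0789\dots$ be the positive solution of
\[\sum_{n\ge1}e^{-\beta(n-1+2^{-n})}=1.\]
For every $q>0$ and every potential with $\Lip(\varphi)\le\beta_1$, the transfer operator of $T_q$ has a spectral gap on $\Lip([0,1])$. For every $\beta>\beta_1$, the potential $\varphi(x)=-\beta x$ has no spectral gap on $\Lip([0,1])$ when $q$ is large enough.
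\end{theo}

Theorem \ref{theo:PM} treats all H\"older exponents and characterizes the optimal radius of each single map $T_q$. It also shows that on any smaller ball the gap is effective and uniform in $q$.

For unimodal maps, \cite[Theorem 1.3]{K:HT} gives a gap when the total variation $\BV(\varphi)$ is at most $0.0069$. Here we obtain the optimal size of the gap as well as the optimal radius.

\begin{theo}\label{theo:mainBV}
Let $T:[0,1]\to[0,1]$ be continuous, strictly increasing from $[0,c]$ onto $[0,1]$ and strictly decreasing from $[c,1]$ onto $[0,1]$. If $\BV(\varphi)<\log2$, then $\rL_\varphi$ has a spectral gap on $\BV([0,1])$ with constant $2$ and size
\[1-\tfrac12e^{\BV(\varphi)}.\]
For every such $T$, this size is optimal for each value of $\BV(\varphi)$, and some potential with $\BV(\varphi)=\log2$ has no spectral gap.
\end{theo}

The proof relies on a sharp Leibniz inequality for the total variation (Lemma \ref{lemm:leibniz}). Section \ref{sec:BV} covers $k$ branches, and shows that the optimal radius for potentials of bounded $p$-variation is $\log k$ for every $p$.

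Our last result concerns the class $H(\alpha,\theta)$ of maps that are backward contracting on average (Definition \ref{defi:H}). For this class, \cite[Theorem 3.3]{K:HT} gives the radius $\frac23\log\big(1+\frac{(1-\theta)^2}{16(1+\theta)}\big)$.

\begin{theo}\label{theo:mainH}
Fix $k\ge2$, $\alpha\in(0,1]$ and $\theta\in(0,1)$. Let $R$ be the largest number such that, for all maps of class $H(\alpha,\theta)$ with $k$ branches, the condition $(\diam\Omega)^\alpha\Hol_\alpha(\varphi)<R$ implies a spectral gap on $\Hol_\alpha(\Omega)$. Then $R=\log(1/\theta)$ if $k\theta\ge1$, and $R=+\infty$ if $k\theta<1$.
\end{theo}

\paragraph{Earlier work.}

Several qualitative sufficient conditions used below are known in closely related forms. For interval maps, the condition that $\osc\varphi$ be less than the entropy goes back to Hofbauer and Keller \cite{HK}. Its relaxation, where Birkhoff averages are required to stay below the pressure, appears in \cite{BK,DKU,LRL}, and weights of bounded $p$-variation were treated by Keller \cite{Keller}. In Theorem \ref{theo:mainBV}, the new point is the exact size of the gap.

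For a variant of $T_q$, the potentials having an exponentially mixing equilibrium state of positive entropy are those whose pressure exceeds $\varphi(0)$, and $-\beta x^\alpha$ has a phase transition exactly when $\alpha\le q$. See Coronel and Rivera-Letelier \cite{CRL} and the references there, and see \cite{K:OT,BF} for spectral gaps on H\"older spaces of the circle. Proposition \ref{prop:PM} is the spectral form of this dichotomy. Since the pressure is at least $\log2+\inf\varphi$, such criteria give the radius $\log2=0.693\dots$ in Theorem \ref{theo:mainPM}. We know of no larger value in the literature.

Conditions comparing weighted contraction rates with the spectral radius were used by Lau and Ye \cite{LY,Ye} for nonexpansive systems; see also \cite{ARS}. Champagnat, Strickler and Villemonais \cite{CSV} proved effective Wasserstein convergence for penalized Markov chains under a weighted coupling assumption, which holds when $\osc\varphi<\log(1/\theta)$. On H\"older spaces, our Theorem \ref{theo:criterion} is a variant of their result, and the case $k\theta<1$ is the classical expanding one. The new point in Theorem \ref{theo:mainH} is therefore optimality, for every $k$ and $\theta$.

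We do not determine the optimal \emph{size} of the gap in the H\"older settings or for $p>1$. Two-sided bounds for $T_q$ are given by Theorem \ref{theo:PM} and Corollary \ref{coro:size}.

\section{Banach spaces and a criterion for spectral gap}

\subsection{H\"older and bounded $p$-variation norms}

We use two kinds of Banach spaces $\fX$ of real functions, both with a norm of the form $\lVert f\rVert=\lVert f\rVert_\infty+V(f)$. It is convenient to define $V$ first for functions $F:\Omega^2\to[0,\infty)$ vanishing on the diagonal.
\begin{itemize}
\item For $\fX=\Hol_\gamma(\Omega)$, where $(\Omega,d)$ is a bounded metric space and $\gamma\in(0,1]$, set
\[V(F)=(\diam\Omega)^\gamma\sup_{x\ne y}\frac{F(x,y)}{d(x,y)^\gamma}.\]
\item For $\fX=\BV_p([0,1])$, where $p\in[1,\infty)$, set
\[V(F)=\sup\Big(\sum_iF(x_i,y_i)^p\Big)^{1/p}.\]
The supremum is over all \emph{disjoint families}, that is, finite families of pairs $(x_i,y_i)$, in either order, that bound pairwise disjoint open intervals.
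\end{itemize}
In both cases $V$ is monotone, homogeneous and subadditive, and $\sup F\le V(F)$. For $f:\Omega\to\mathbb R$ we define $V(f)$ by taking $F(x,y)=|f(x)-f(y)|$. This gives $(\diam\Omega)^\gamma\Hol_\gamma(f)$, where $\Hol_\gamma(f)$ is the H\"older constant, or the total $p$-variation $\BV_p(f)$. These are the norms of \cite{K:HT}. Note that $\osc f\le V(f)$.

\subsection{Positive eigendata and spectral gap}

We write $\rL$ and $\lambda$ for $\rL_\varphi$ and $\lambda_\varphi$ when the potential is clear.

\begin{defi}\label{defi:gap}
The operator $\rL$ has a \emph{spectral gap} on $\fX$, of \emph{size} $\delta\in(0,1)$ and \emph{constant} $C$, if there are $\lambda'>0$, $h\in\fX$ and $\nu\in\fX^*$ such that $\rL h=\lambda'h$, $\nu\circ\rL=\lambda'\nu$, $\nu(h)=1$ and
\[\lVert\rL^nf\rVert\le C(\lambda')^n(1-\delta)^n\lVert f\rVert\qquad\forall n\ge0,\ \forall f\in\ker\nu.\]
The gap has \emph{positive eigendata} if one can moreover take $\inf h>0$.
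\end{defi}

A spectral gap implies, for some $C'$ and all $f\in\fX$,
\begin{equation}\label{eq:conv}
\lVert(\lambda')^{-n}\rL^nf-\nu(f)h\rVert\le C'(1-\delta)^n\lVert f\rVert.
\end{equation}
Since $|\rL^nf|\le\lVert f\rVert_\infty\rL^n\one$, it follows that $\lambda'=\lambda_\varphi$ and that
\begin{equation}\label{eq:bounded}
\sup_n\lambda^{-n}\lVert\rL^n\one\rVert_\infty<\infty,\qquad|\nu(f)|\le C''\lVert f\rVert_\infty
\end{equation}
for some $C''$. All the gaps we construct have positive eigendata, and our counterexamples have no gap at all.

The next lemma is classical.

\begin{lemm}\label{lemm:nu}
There is a positive linear form $\nu$ on the bounded functions of $\Omega$ such that $\nu(\one)=1$ and $\nu\circ\rL=\lambda\nu$.
\end{lemm}

\begin{proof}
For $t>\lambda$ let $u_t=\sum_{n\ge0}t^{-n-1}\rL^n\one\ge1/t$. Then $\rL u_t=tu_t-1\le(t-1/\lVert u_t\rVert_\infty)u_t$, whence $\lambda\le t-1/\lVert u_t\rVert_\infty$. We can thus pick points $x_t$ with $u_t(x_t)\to\infty$ as $t\downarrow\lambda$. The forms
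\[\nu_t(f)=\frac1{u_t(x_t)}\sum_{n\ge0}t^{-n-1}\rL^nf(x_t)\]
are positive, with $\nu_t(\one)=1$ and $\nu_t(\rL f)=t\nu_t(f)-f(x_t)/u_t(x_t)$. Take a weak-$*$ cluster point.
\end{proof}

In all positive results, $\nu$ denotes such a form. We have $\inf f\le\nu(f)\le\sup f$, and therefore
\begin{equation}\label{eq:kernel}
\lVert f\rVert_\infty\le V(f)\qquad\text{when }\nu(f)=0.
\end{equation}
If $\Omega$ is compact, $\nu$ acts on continuous functions as a probability measure. For $\BV_p$, see Remark \ref{rema:measure}.

\subsection{A moment criterion}

A \emph{matching} assigns to each pair $(x,y)\in\Omega^2$ a permutation $\sigma_{x,y}$ of $\{1,\dots,k\}$, equal to the identity when $x=y$. Given $(x,y)$, define pairs indexed by words $w$ over $\{1,\dots,k\}$ by $(x_\varnothing,y_\varnothing)=(x,y)$ and
\[(x_{wj},y_{wj})=\big(b_j(x_w),b_{\sigma(j)}(y_w)\big),\qquad\sigma=\sigma_{x_w,y_w}.\]
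We write $x_w=b_w(x)$, and $w|j$ for the prefix of length $j$. The \emph{weight} of a word of length $n$ is
\[G_w=G_w(x)=k^{-n}\exp\sum_{j=1}^n\varphi(x_{w|j}),\]
and $G'_w$ is the same expression with $y_{w|j}$ in place of $x_{w|j}$. Then $\rL^nf(x)=\sum_{|w|=n}G_wf(x_w)$ and $\rL^nf(y)=\sum_{|w|=n}G'_wf(y_w)$. For $s\ge1$ put
\[D_{n,s}f(x,y)=\Big(\sum_{|w|=n}G_w\,|f(x_w)-f(y_w)|^s\Big)^{1/s}.\]

\begin{lemm}\label{lemm:two}
Assume $\osc\varphi\le v$. For all bounded $f$, all $x,y$ and all $n\ge1$,
\begin{equation}\label{eq:telescope}
|\rL^nf(x)-\rL^nf(y)|\le D_{n,1}f(x,y)+e^v\sum_{j=1}^nD_{j,1}\varphi(x,y)\,\lVert\rL^{n-j}f\rVert_\infty.
\end{equation}
If moreover $f\ge0$, then
\begin{equation}\label{eq:harnack}
\rL^nf(x)\le e^{nv}\rL^nf(y)+D_{n,1}f(x,y).
\end{equation}
\end{lemm}

\begin{proof}
We have $|\rL^nf(x)-\sum_wG_wf(y_w)|\le D_{n,1}f(x,y)$. Together with $G_w\le e^{nv}G'_w$, this gives \eqref{eq:harnack}. Replacing the factors of $G_w$ by those of $G'_w$ one at a time, starting from the last, yields
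\[\sum_{|w|=n}(G_w-G'_w)f(y_w)=\sum_{j=1}^n\sum_{|u|=j}G_u\big(1-e^{\varphi(y_u)-\varphi(x_u)}\big)\rL^{n-j}f(y_u).\]
Since $|1-e^t|\le e^v|t|$ for $|t|\le v$, we get \eqref{eq:telescope}.
\end{proof}

\begin{theo}\label{theo:criterion}
Let $\varphi\in\fX$ with $V(\varphi)\le v$. Assume that there are a matching and numbers $s\ge1$, $A\ge1$, $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:moment}
V(D_{n,s}f)^s\le A(\kappa\lambda_\varphi)^nV(f)^s\qquad\forall n\ge1,\ \forall f\in\fX.
\end{equation}
Then $\rL_\varphi$ is bounded on $\fX$ and has a spectral gap with positive eigendata and eigenform $\nu$. Its size and constant are explicit functions of $s,A,\kappa,v$.
\end{theo}

The last step of the proof is a cone argument of the usual kind (compare \cite{Liverani}), in Doeblin's form.

\begin{proof}
Adding a constant to $\varphi$, we assume $\lambda=1$. Set $M_n=\lVert\rL^n\one\rVert_\infty$, $\rho=\kappa^{1/(2s)}$ and $\eta=\log(1/\rho)$. Choose an integer $J\ge0$ with $A(v/\eta)^s\sum_{j>J}\kappa^j\le\frac12$.

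\emph{Step 1: growth of $M_n$.} Fix $x,y$ and $n\ge1$. Call a word $u$ \emph{bad} if $|u|>J$ and $|\varphi(x_u)-\varphi(y_u)|>\eta$. A word $w$ of length $n$ without a bad prefix satisfies $G_w\le e^{Jv+\eta n}G'_w$. By \eqref{eq:moment} applied to $\varphi$ and Markov's inequality, the bad words of length $j$ have total weight at most $A(v/\eta)^s\kappa^j$. Hence the words of length $n$ with a bad prefix have total weight at most $\sum_{J<j\le n}A(v/\eta)^s\kappa^jM_{n-j}$, and
\[\rL^n\one(x)\le e^{Jv+\eta n}\rL^n\one(y)+\tfrac12\max_{j<n}M_j.\]
As $\inf\rL^n\one\le\nu(\rL^n\one)=1$, induction gives $M_n\le2e^{Jv+\eta n}$.

\emph{Step 2: regularity.} H\"older's inequality gives $D_{n,1}f\le M_n^{1-1/s}D_{n,s}f$. With $B=2Ae^{Jv}$ we thus have
\[V(D_{n,1}f)\le B\rho^nV(f).\]
By \eqref{eq:telescope}, $\rL$ is bounded on $\fX$. Let $f\in\fX$ be non-negative. Applying $\nu$ to \eqref{eq:harnack}, in the variable $y$ and then in the variable $x$, we get
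\begin{equation}\label{eq:supinf}
\sup\rL^nf\le e^{nv}\nu(f)+B\rho^nV(f),\qquad\inf\rL^nf\ge e^{-nv}\big(\nu(f)-B\rho^nV(f)\big).
\end{equation}
These bounds also hold for $n=0$. Inserting the first one in \eqref{eq:telescope} gives
\begin{equation}\label{eq:LY}
V(\rL^nf)\le B(1+nBve^v)\rho^nV(f)+\frac{Bve^{nv}}{1-\rho}\,\nu(f).
\end{equation}

\emph{Step 3: contraction.} Choose $N\ge1$ with $B(1+NBve^v)\rho^N\le\frac14$, and set
\[H=1+\frac{4Bve^{Nv}}{1-\rho},\qquad\mathcal C=\{f\in\fX: f\ge0,\ \nu(f)=1,\ V(f)\le H\}.\]
By \eqref{eq:LY}, $\rL^N$ maps $\mathcal C$ into $\mathcal C\cap\{V\le H/2\}$. Let $m$ be a positive multiple of $N$ with $BH\rho^m\le\frac12$, and let $\varepsilon=e^{-mv}/2$. For $f\in\mathcal C$ we have $\rL^mf\ge\varepsilon$ by \eqref{eq:supinf}, so that $(\rL^mf-\varepsilon)/(1-\varepsilon)\in\mathcal C$. Therefore
\[\rL^m(\mathcal C-\mathcal C)\subset(1-\varepsilon)(\mathcal C-\mathcal C).\]
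If $\nu(f)=0$ and $V(f)\le1$, then $f=(\one+f)-\one\in\mathcal C-\mathcal C$ by \eqref{eq:kernel}. For $r<m$, \eqref{eq:LY} bounds $V$ on $\rL^r\mathcal C$ by $K=B(1+mBve^v)H+Bve^{mv}/(1-\rho)$. Using \eqref{eq:kernel} again, for all $f\in\ker\nu$,
\[\lVert\rL^nf\rVert\le4K(1-\varepsilon)^{\lfloor n/m\rfloor}V(f)\le8K(1-\varepsilon/m)^n\lVert f\rVert.\]
Taking $f=\rL\one-\one$ shows that $\rL^n\one$ converges in $\fX$. The limit $h$ satisfies $\rL h=h$, $\nu(h)=1$ and $h\ge\varepsilon$. The gap has size $\varepsilon/m$ and constant $8K$.
\end{proof}

\subsection{The obstruction at a fixed point}

\begin{lemm}\label{lemm:obstruction}
Let $\Omega=[0,1]$, and let the branches be Lipschitz and strictly increasing. Assume that $b_1(0)=0$, that $b_1$ has derivative $a>0$ at $0$, and that $b_j(0)>0$ for $j\ge2$. If $\varphi\in\Hol_\alpha$ and $\rL_\varphi$ has a spectral gap of size $\delta$ on $\Hol_\alpha$, then
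\[(1-\delta)\lambda_\varphi\ge a^\alpha e^{\varphi(0)}/k.\]
\end{lemm}

\begin{proof}
Fix $n$. Let $G$ be the weight of the word $\mathtt1^n$, which is an $\alpha$-H\"older function of the starting point. Let $f_\varepsilon(x)=\max(\varepsilon^\alpha-x^\alpha,0)$, so that $\lVert f_\varepsilon\rVert_\infty=\varepsilon^\alpha$ and $\Hol_\alpha(f_\varepsilon)\le1$. For every other word $w$ of length $n$, the image of $b_w$ is bounded away from $0$. For small $\varepsilon$ we thus have $\rL^nf_\varepsilon=G\cdot f_\varepsilon\circ b_1^n$. Comparing the values at $0$ and at $x\to0$, we get
\[\Hol_\alpha(\rL^nf_\varepsilon)\ge G(0)a^{n\alpha}-\varepsilon^\alpha\Hol_\alpha(G).\]
By \eqref{eq:bounded}, $\nu(f_\varepsilon)\to0$ as $\varepsilon\to0$. Hence \eqref{eq:conv} gives $(a^\alpha e^{\varphi(0)}/k)^n\le C'\lambda^n(1-\delta)^n$. Now let $n\to\infty$.
\end{proof}

\section{H\"older potentials and backward contraction on average}

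Let $(\Omega,d)$ be a bounded metric space. The following definition is that of \cite{K:HT}, except that we allow $\alpha>1$.

\begin{defi}\label{defi:H}
Let $\alpha>0$ and $\theta\in(0,1)$. A map is of \emph{class $H(\alpha,\theta)$} if, for some matching and all $x,y\in\Omega$,
\[\frac1k\sum_{j=1}^kd\big(b_j(x),b_{\sigma_{x,y}(j)}(y)\big)^\alpha\le\theta\,d(x,y)^\alpha.\]
\end{defi}

\begin{theo}\label{theo:H}
Let $T$ be of class $H(\alpha,\theta)$, let $0<\gamma\le\min(\alpha,1)$ and let $\varphi\in\Hol_\gamma(\Omega)$. Assume that $\theta e^{\sup\varphi}\le\kappa\lambda_\varphi$ for some $\kappa<1$, which is the case if $\osc\varphi<\log(1/\theta)$. Then $\rL_\varphi$ has a spectral gap on $\Hol_\gamma(\Omega)$ with positive eigendata. Its size and constant depend only on $\alpha/\gamma$, on $\kappa$ and on an upper bound for $V(\varphi)$.
\end{theo}

\begin{proof}
By induction, $k^{-n}\sum_{|w|=n}d(x_w,y_w)^\alpha\le\theta^nd(x,y)^\alpha$. With $s=\alpha/\gamma$ this gives
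\[D_{n,s}f(x,y)^s\le\Hol_\gamma(f)^s(\theta e^{\sup\varphi})^nd(x,y)^{\gamma s},\]
which is \eqref{eq:moment} with $A=1$.
\end{proof}

Since the threshold does not depend on $\gamma$, we can gain by raising $\alpha$.

\begin{coro}\label{coro:nonexp}
In Definition \ref{defi:H}, assume moreover that each matched distance is at most $d(x,y)$, which is automatic if $k\theta<1$. Let $m=\lfloor k\theta\rfloor$ and $0<\gamma\le\min(\alpha,1)$. Then every $\varphi\in\Hol_\gamma(\Omega)$ with $\osc\varphi<\log(k/m)$ has a spectral gap on $\Hol_\gamma(\Omega)$. When $m=0$, no condition on $\osc\varphi$ is needed.
\end{coro}

\begin{proof}
If $r_j\in[0,1]$ and $\sum r_j\le k\theta$, then $\sum r_j^t\le m+(k\theta-m)^t$ for $t\ge1$, by convexity. So $T$ is of class $H(t\alpha,\theta_t)$ with $\theta_t=(m+(k\theta-m)^t)/k$, and $\theta_t\to m/k$ as $t\to\infty$. Apply Theorem \ref{theo:H} with $t$ large.
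\end{proof}

\begin{prop}\label{prop:Hsharp}
Let $\alpha\in(0,1]$, $\theta\in[1/k,1)$ and $\beta>\log(1/\theta)$. There are a map of class $H(\alpha,\theta)$ with $k$ branches, on a space of diameter $1$, and a potential with $\Hol_\alpha(\varphi)\le\beta$, having no spectral gap on $\Hol_\alpha$. If $\theta>1/k$, the map can be taken to be a piecewise affine map of $[0,1]$.
\end{prop}

\begin{proof}
Assume first $\theta>1/k$, and choose $B$ with $\max(1,ke^{-\beta})<B<k\theta$. For small $\varepsilon>0$ let
\[b_1(x)=\min(B^{1/\alpha}x,\ 1-2\varepsilon+\varepsilon x),\]
an increasing bijection from $[0,1]$ to $[0,1-\varepsilon]$. Let $b_2,\dots,b_k$ be the increasing affine maps from $[0,1]$ onto the $k-1$ equal subintervals of $[1-\varepsilon,1]$. These are the inverse branches of a piecewise affine map. It is of class $H(\alpha,\theta)$ as soon as $B+(k-1)\varepsilon^\alpha\le k\theta$.

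Take $\varphi(x)=-\beta x^\alpha$. The interval $[1-2\varepsilon,1]$ is preserved by all branches and contains the images of $b_2,\dots,b_k$. Sorting words by the length $i$ of their initial run of $\mathtt1$'s, we get
\[\rL^n\one\le\sum_{i=0}^nk^{-i}e^{-(n-i)\beta(1-2\varepsilon)^\alpha}.\]
Thus $\lambda_\varphi\le\max(1/k,e^{-\beta(1-2\varepsilon)^\alpha})<B/k$ for small $\varepsilon$, and Lemma \ref{lemm:obstruction} rules out a spectral gap.

For the endpoint $\theta=1/k$, and more generally for $\theta=m/k$, there is a degenerate example, allowed because the branches need only invert $T$ outside a countable set. On $\Omega=\{0,1\}$, take $m$ branches equal to the identity and $k-m$ branches equal to $0$. Let $\varphi(0)=0$ and $\varphi(1)=\log(k/m)$. Then $\rL^n\one(0)=1$ and $\rL^n\one(1)=1+n(k-m)/k$, which is incompatible with \eqref{eq:bounded}.
\end{proof}

The last example also shows that Corollary \ref{coro:nonexp} is optimal.

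\begin{proof}[Proof of Theorem \ref{theo:mainH}]
Since $\osc\varphi\le V(\varphi)$, Theorem \ref{theo:H} gives $R\ge\log(1/\theta)$. Conclude with Proposition \ref{prop:Hsharp} if $k\theta\ge1$, and with Corollary \ref{coro:nonexp} if $k\theta<1$.
\end{proof}

\begin{rema}
The gap in \cite[Theorem 3.3]{K:HT} has constant $1$. This feature persists on the larger ball $v:=V(\varphi)<\frac13\log(1/\theta)$, for $\gamma=\alpha$. Indeed $V(\rL f)\le\theta e^{\sup\varphi}(V(f)+v\lVert f\rVert_\infty)$. Setting $r=\theta(1+v)e^v<1$, we get from \eqref{eq:kernel}, for $f\in\ker\nu$,
\[\lambda^{-1}\lVert\rL f\rVert\le rV(f)+\min\big(rV(f),e^v\lVert f\rVert_\infty\big)\le\frac{2r}{1+re^{-v}}\lVert f\rVert.\]
The last factor is less than $1$ because $r(2-e^{-v})\le\theta e^{3v}<1$.
\end{rema}

\section{The Pomeau-Manneville family}

Here $k=2$, the matching is the identity, $b_1:[0,1]\to[0,\frac12]$ is the inverse of $x\mapsto x(1+(2x)^q)$, and $b_2(x)=(1+x)/2$. The map $b_1$ is strictly increasing and $1$-Lipschitz, with $b_1'(0)=1$ and $b_1(x)\ge x/2$. It is non-decreasing in $q$, and its iterates tend to $0$ uniformly.

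Let $z_m=b_1^m(\frac12)$. From $z_{m-1}=z_m(1+(2z_m)^q)$ we get $z_m^{-q}-z_{m-1}^{-q}\to q2^q$, so that $z_m\asymp m^{-1/q}$ for fixed $q$. For fixed $m$ we have $z_m\to\frac12$ as $q\to\infty$, because $T_q(x)\to x$ locally uniformly on $[0,\frac12)$.

We fix $\alpha\in(0,1]$. Spectral gaps in this section are on $\Hol_\alpha([0,1])$.

\begin{prop}\label{prop:PM}
A potential $\varphi\in\Hol_\alpha$ has a spectral gap if and only if $2\lambda_\varphi>e^{\varphi(0)}$. The gap then has positive eigendata.
\end{prop}

\begin{proof}
Necessity is Lemma \ref{lemm:obstruction}. Conversely, choose $r$ with $e^{\varphi(0)}/2<r<\lambda_\varphi$. Since $b_1^n\to0$ uniformly, there is $A\ge1$ with $G_{\mathtt1^n}\le Ar^n$ for all $n\ge0$. Let $\bar g=e^{\sup\varphi}/2$. A word of length $n$ with $i$ letters $\mathtt2$ satisfies $G_w\le A^{i+1}r^{n-i}\bar g^{\,i}$ and $|x_w-y_w|\le2^{-i}|x-y|$. Summing over words,
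\[V(D_{n,s}f)^s\le A\,(r+2^{-s\alpha}A\bar g)^n\,V(f)^s.\]
For large $s$, Theorem \ref{theo:criterion} applies.
\end{proof}

The problem is now to minimize $\lambda_\varphi e^{-\varphi(0)}$ over a ball of potentials and over $q$. For $\beta\ge0$, define $a_n(\beta)$ and $\Lambda(\beta)>0$ by
\[a_n(\beta)=\exp\Big(-\beta\sum_{j=1}^n(1-2^{-j})^\alpha\Big),\qquad\sum_{n\ge1}a_n(\beta)\Lambda(\beta)^{-n}=1.\]
The number $\Lambda(\beta)$ exists because $a_n(\beta)e^{\beta n}$ has a positive limit. It decreases strictly with $\beta$, from $\Lambda(0)=2$. Let $\beta_\alpha$ be the solution of $\sum_na_n(\beta)=1$, that is, of $\Lambda(\beta)=1$. For $\alpha=1$, this is the equation of Theorem \ref{theo:mainPM}.

\begin{theo}\label{theo:PM}
For each $q>0$ there is $\beta_\alpha(q)\in(\beta_\alpha,+\infty]$ with the following properties.
\begin{enumerate}
\item Every potential with $\Hol_\alpha(\varphi)<\beta_\alpha(q)$ has a spectral gap for $T_q$, while $-\beta x^\alpha$ has none if $\beta\ge\beta_\alpha(q)$.
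\item The function $q\mapsto\beta_\alpha(q)$ is non-increasing, is finite exactly for $q\ge\alpha$, and tends to $\beta_\alpha$ as $q\to\infty$.
\end{enumerate}
Moreover, let $0<\beta<\beta_\alpha$. For all $q$ and all potentials with $\Hol_\alpha(\varphi)\le\beta$, there is a gap whose size and constant depend only on $\alpha$ and $\beta$. No size larger than $1-1/\Lambda(\beta)$ is valid for all of them.
\end{theo}

Theorem \ref{theo:mainPM} is contained in the case $\alpha=1$. The proof uses three lemmas.

\begin{lemm}\label{lemm:renewal}
Let $\{i,j\}=\{\mathtt1,\mathtt2\}$ and let $S\subset[0,1]$ be non-empty. Assume that for each $n\ge1$ the word $w=i^{n-1}j$ satisfies $b_w(S)\subset S$ and $G_w\ge c_n\ge0$ on $S$. If $t>0$ and $\sum_nc_nt^n\ge1$, then $\lambda_\varphi\ge1/t$.
\end{lemm}

\begin{proof}
Distinct sequences of such words have distinct concatenations. For $x\in S$ we thus have $\sum_nt^n\rL^n\one(x)\ge\sum_{r\ge0}(\sum_nc_nt^n)^r=\infty$.
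\end{proof}

\begin{lemm}\label{lemm:lower}
Let $\beta>0$ and $\Hol_\alpha(\varphi)\le\beta$. For every $q$,
\[2\lambda_\varphi\ge\Lambda(\beta)e^{\sup\varphi}\qquad\text{and}\qquad2\lambda_\varphi>\Lambda(\beta)e^{\varphi(0)}.\]
\end{lemm}

\begin{proof}
For any $c\in[0,1]$ we have $\varphi(x)\ge\varphi(c)-\beta|x-c|^\alpha$.

If $c\le\frac12$, follow the word $\mathtt2^{n-1}\mathtt1$ from a point of $S=[0,\frac12]$. For $j<n$ the $j$-th point visited is at most $1-2^{-j-1}$, hence within $1-2^{-j-1}$ of $c$. The last point lies in $S$, hence within $\frac12$ of $c$. The weight is therefore at least $c_n=(e^{\varphi(c)}/2)^na_n(\beta)$.

If $c\ge\frac12$, follow $\mathtt1^{n-1}\mathtt2$ from a point of $S=[\frac12,1]$. Since $b_1(x)\ge x/2$, for $j<n$ the $j$-th point is at least $2^{-j-1}$, and the last point lies in $S$. The same bounds on distances and weights follow.

In both cases Lemma \ref{lemm:renewal} gives $2\lambda_\varphi\ge\Lambda(\beta)e^{\varphi(c)}$. When $c=0$, the word $\mathtt1$ maps $S$ into $[0,z_1]$ with $z_1<\frac12$. We may then replace $a_1(\beta)$ by the larger number $e^{-\beta z_1^\alpha}$, and the inequality becomes strict.
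\end{proof}

\begin{lemm}\label{lemm:upper}
Let $\varphi(x)=-\beta x^\alpha$ with $\beta>0$.
\begin{enumerate}
\item If $t\in(0,1]$ and $t<1/\Lambda(\beta)$, then $2\lambda_\varphi\le1/t$ for all large $q$.
\item If $q\ge\alpha$, then $2\lambda_\varphi\le1$ for all large $\beta$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $t\in(0,1]$ set
\[Z_q(t)=\sum_{m,j\ge1}t^{m+j}\exp\Big(-\beta\sum_{i=1}^mz_i^\alpha-\beta\sum_{i=1}^jb_2^i(z_m)^\alpha\Big).\]
We claim that $Z_q(t)<1$ implies $2\lambda_\varphi\le1/t$. All weights are non-increasing functions of the starting point. Every word is uniquely of the form
\[\mathtt2^{j_0}\,(\mathtt1^{m_1}\mathtt2^{j_1})\cdots(\mathtt1^{m_r}\mathtt2^{j_r})\,\mathtt1^m,\]
with $j_0,m,r\ge0$ and all other exponents positive. When the word is followed from $\frac12$, each of these blocks starts at a point $\ge\frac12$. In the series $U=\sum_n(2t)^n\rL^n\one(\frac12)$, the first block contributes a convergent geometric series, each parenthesis a factor at most $Z_q(t)$, and the last block a factor at most $1+e^\beta Z_q(t)/t$. So $U<\infty$. Since $2\rL f(0)\le f(0)+f(\frac12)$ for $f\ge0$, we obtain
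\[2^n\lVert\rL^n\one\rVert_\infty=2^n\rL^n\one(0)\le1+\sum_{j<n}2^j\rL^j\one(\tfrac12)\le1+t^{-n}U,\]
which proves the claim.

The terms of $Z_q(t)$ are non-increasing in $q$, and $Z_2(t)<\infty$ because $z_i^\alpha\gtrsim i^{-1/2}$ for $q=2$. Since $z_i\to\frac12$ and $b_2^i(\frac12)=1-2^{-i-1}$, dominated convergence gives
\[\lim_{q\to\infty}Z_q(t)=\frac{\sum_{n\ge2}a_n(\beta)t^n}{1-a_1(\beta)t}.\]
This limit is less than $1$ exactly when $t<1/\Lambda(\beta)$, which proves the first assertion.

If $q\ge\alpha$, then $\sum_{i\le m}z_i^\alpha\gtrsim\log(m+1)$. Hence $Z_q(1)$ is finite for large $\beta$ and tends to $0$ as $\beta\to\infty$, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:PM}]
Let $\ell_q(\beta)=2\lambda_{-\beta x^\alpha}$. It is continuous and non-increasing in $\beta$, and non-increasing in $q$. It is at least $1$, as the word $\mathtt1^n$ followed from $0$ shows. Define
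\[\beta_\alpha(q)=\sup\{\beta\ge0:\ell_q(\beta)>1\}.\]
Lemma \ref{lemm:lower} gives $\ell_q(\beta_\alpha)>1$, hence $\beta_\alpha(q)>\beta_\alpha$. If $\Hol_\alpha(\varphi)\le\beta$, then $\varphi(x)\ge\varphi(0)-\beta x^\alpha$, so that $2\lambda_\varphi\ge e^{\varphi(0)}\ell_q(\beta)$. Property 1 now follows from Proposition \ref{prop:PM}.

The monotonicity of $\beta_\alpha(q)$ follows from that of $\ell_q$. If $\beta>\beta_\alpha$, Lemma \ref{lemm:upper} with $t=1$ gives $\ell_q(\beta)=1$ for large $q$, so $\beta_\alpha(q)\to\beta_\alpha$. The same lemma gives finiteness for $q\ge\alpha$. If $q<\alpha$, then $\sum z_i^\alpha<\infty$. For any $\beta$, the word $\mathtt1^{n-1}\mathtt2$ then has weight at least $c2^{-n}$ on $[0,1]$, with $c>0$ independent of $n$. Lemma \ref{lemm:renewal} gives $\ell_q(\beta)\ge1+c$, so $\beta_\alpha(q)=\infty$. This proves property 2.

Finally let $0<\beta<\beta_\alpha$, so that $\Lambda(\beta)>1$. Choose $a\ge\alpha$ with $\kappa:=(1+2^{-a})/\Lambda(\beta)<1$. Every $T_q$ is of class $H(a,\theta)$ with $\theta=(1+2^{-a})/2$, and Lemma \ref{lemm:lower} gives $\theta e^{\sup\varphi}\le\kappa\lambda_\varphi$. Theorem \ref{theo:H} provides the uniform gap. On the other hand, Lemmas \ref{lemm:lower} and \ref{lemm:upper} show that $\ell_q(\beta)\to\Lambda(\beta)$ as $q\to\infty$. By Lemma \ref{lemm:obstruction}, a gap for $-\beta x^\alpha$ has size at most $1-1/\ell_q(\beta)$.
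\end{proof}

\begin{rema}
The threshold is specific to the interval. Since $b_2^j\to1$ exponentially fast, the word $\mathtt2^{n-1}\mathtt1$ has weight at least $c(e^{\varphi(1)}/2)^n$ on $[0,1]$ for some $c>0$. Hence $2\lambda_\varphi>e^{\varphi(1)}$ by Lemma \ref{lemm:renewal}. So, for all $q$, every H\"older potential with $\varphi(1)\ge\varphi(0)$ has a spectral gap. This covers all H\"older potentials when $T_q$ is viewed as a circle map, as in \cite{K:OT}.
\end{rema}

\section{Bounded $p$-variation and the exact size of the gap}\label{sec:BV}

Here $\Omega=[0,1]$ and the matching is the identity. We write $\BV$ for $\BV_1$.

\begin{defi}[see \cite{K:HT}]
A map is of \emph{class $V$} if its branches $b_j$ are strictly monotone and take their values in intervals $I_j$ with pairwise disjoint interiors.
\end{defi}

We use the following consequence of the definition.
\begin{equation}\label{eq:disjoint}
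\text{If $(x_i,y_i)_i$ is a disjoint family, then so is $(b_j(x_i),b_j(y_i))_{i,j}$.}
\end{equation}
The sequence $\Gamma_n=\max_{|w|=n}\sup G_w$ is submultiplicative, and we let $\xi_\varphi=\lim\Gamma_n^{1/n}$.

\begin{theo}\label{theo:BVp}
Let $T$ be of class $V$, let $p\in[1,\infty)$ and let $\varphi\in\BV_p$. Then $\rL_\varphi$ has a spectral gap with positive eigendata on $\BV_p$ if and only if $\xi_\varphi<\lambda_\varphi$. This holds whenever $\osc\varphi<\log k$, and in particular whenever $\BV_p(\varphi)<\log k$.
\end{theo}

\begin{proof}
Iterating \eqref{eq:disjoint}, we get for every disjoint family
\[\sum_iD_{n,p}f(x_i,y_i)^p\le\Gamma_n\sum_i\sum_{|w|=n}|f(b_w(x_i))-f(b_w(y_i))|^p\le\Gamma_n\BV_p(f)^p.\]
If $\xi_\varphi<\lambda_\varphi$, Theorem \ref{theo:criterion} applies with $s=p$. Since $\Gamma_n\le(e^{\sup\varphi}/k)^n$, we may take $A=1$ and $\kappa=e^{\osc\varphi}/k$ when $\osc\varphi<\log k$.

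Conversely, assume a gap with positive eigendata, and let $f$ be the indicator of a point $z$. Each $\rL^nf$ has finite support, so all of them vanish at some common point. As $h>0$, \eqref{eq:conv} forces $\nu(f)=0$. Taking $z=b_w(x)$ with $|w|=n$, we get $G_w(x)\le\rL^nf(x)\le3C\lambda^n(1-\delta)^n$. Hence $\xi_\varphi<\lambda_\varphi$.
\end{proof}

\begin{rema}\label{rema:measure}
When $\xi_\varphi<\lambda_\varphi$, the form $\nu$ acts on $\BV_p$ as an atomless probability measure. Indeed, for given $n$, a small enough neighborhood $J$ of any point meets at most two of the sets $b_w(\Omega)$ with $|w|=n$, so that $\nu(\one_J)\le2\Gamma_n\lambda^{-n}$. Thus $\nu$ agrees on step functions with the Stieltjes measure of the continuous function $x\mapsto\nu(\one_{[0,x]})$. Elements of $\BV_p$ are uniform limits of step functions.
\end{rema}

For $p=1$ we can be much more precise.

\begin{theo}\label{theo:BV}
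Let $T$ be of class $V$ and let $\varphi\in\BV$. Then
\[\BV(\rL_\varphi f)\le\frac{e^{\BV(\varphi)}}k\,\lambda_\varphi\BV(f)\qquad\forall f\in\BV\cap\ker\nu.\]
In particular, if $\BV(\varphi)<\log k$, then $\rL_\varphi$ has a spectral gap on $\BV$ of size $1-e^{\BV(\varphi)}/k$ and constant $2$.
\end{theo}

The usual Leibniz rule would lose an additional factor $1+\BV(\varphi)$. We avoid this loss by observing that $\lambda_\varphi$ is the harmonic mean of $e^\varphi$ with respect to $\nu$, and by using the following inequality, which involves no dynamics.

\begin{lemm}\label{lemm:leibniz}
Let $\nu$ be a positive linear form on the bounded functions of $[0,1]$, with $\nu(\one)=1$. For all $\varphi,f\in\BV$ with $\nu(f)=0$,
\[\BV(e^\varphi f)\,\nu(e^{-\varphi})\le e^{\BV(\varphi)}\BV(f).\]
\end{lemm}

\begin{proof}
The function $f$ is a uniform limit of step functions of variation at most $\BV(f)$, where steps may be single points. Subtracting constants, we can take them in $\ker\nu$. Since $\BV$ is lower semicontinuous under uniform limits, we may assume that $f$ is a step function. It can then be written $\sum_ic_i(\one_{U_i}-\nu(\one_{U_i}))$, where $\sum|c_i|=\BV(f)$ and each $U_i$ is a proper subinterval containing $1$.

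By the triangle inequality it suffices to treat one term, namely
\[f=u\one_U-(1-u)\one_D,\qquad D=[0,1]\setminus U,\quad u=\nu(\one_D),\]
for which $\BV(f)=1$. Let $c$ be the common endpoint of $D$ and $U$. The inequality is unchanged when a constant is added to $\varphi$, so we assume $\varphi(c)=0$. Write $g=e^\varphi$.

Let $P_+$ and $N_+$ be the total increase and the total decrease of $\varphi$ as one moves from $c$ to $1$. Let $P_-$ and $N_-$ be the same quantities as one moves from $c$ to $0$. These four numbers add up to $\BV(\varphi)$.

Consider points $c=x_0<x_1<\dots<x_n$. Let $P_i$ be the sum of the positive increments of $\varphi$ along $x_0,\dots,x_i$, and write $\varphi(x_n)=P_n-N$. Then $P_n\le P_+$ and $0\le N\le N_+$. Since $g(x_{i-1})\le e^{P_{i-1}}$, we have $(g(x_i)-g(x_{i-1}))^+\le e^{P_i}-e^{P_{i-1}}$. Therefore
\begin{align*}
1+\sum_i|g(x_i)-g(x_{i-1})|&=2+2\sum_i(g(x_i)-g(x_{i-1}))^+-g(x_n)\\
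&\le e^{P_n}(2-e^{-N})\le e^{P_+}(2-e^{-N_+}).
\end{align*}
The variation of $g\one_U$ is at most $g(c)=1$ plus the variation of $g$ on $[c,1]$. Hence $\BV(g\one_U)\le e^{P_+}(2-e^{-N_+})$, and symmetrically $\BV(g\one_D)\le e^{P_-}(2-e^{-N_-})$. Setting $z=ue^{-N_+}+(1-u)e^{-N_-}$, we obtain
\[\BV(gf)\le e^{P_++P_-}(2-z).\]
On the other hand, $1/g\le e^{N_-}$ on $D$ and $1/g\le e^{N_+}$ on $U$, so that
\[\nu(1/g)\le ue^{N_-}+(1-u)e^{N_+}=e^{N_++N_-}z.\]
Multiply the two bounds and use $z(2-z)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:BV}]
From $\rL(e^{-\varphi})=\one$ we get $\lambda\,\nu(e^{-\varphi})=1$. By \eqref{eq:disjoint} we have $\BV(\rL f)\le\frac1k\BV(e^\varphi f)$, and Lemma \ref{lemm:leibniz} gives the stated inequality. The space $\ker\nu$ is invariant, and on it $\BV(f)\le\lVert f\rVert\le2\BV(f)$ by \eqref{eq:kernel}. When $\BV(\varphi)<\log k$, the eigenfunction is provided by Theorem \ref{theo:BVp}.
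\end{proof}

\begin{prop}\label{prop:BVsharp}
Let $T$ be of class $V$ with $b_1(0)=0$. Let $\varphi=t\one_{\{0\}}$ with $t\ge0$, so that $\BV_p(\varphi)=t$ for all $p$. If $t<\log k$, no spectral gap on $\BV_p$ has size larger than $1-e^t/k$. If $t=\log k$, there is no spectral gap on $\BV_p$.
\end{prop}

\begin{proof}
The interval $I_1$ is a neighborhood of $0$, so $b_j(x)=0$ only for $j=1$ and $x=0$. Hence $\rL^n\one(x)=1$ for $x\ne0$, and
\[\rL^{n+1}\one(0)=\frac{e^t}k\,\rL^n\one(0)+\frac{k-1}k.\]
For $t\le\log k$ this gives $\lambda_\varphi=1$. If $t=\log k$, then $\rL^n\one(0)$ is unbounded, which is incompatible with \eqref{eq:bounded}. If $t<\log k$, then $\one_{\{0\}}$ is an eigenfunction with eigenvalue $e^t/k\ne1$. It therefore lies in $\ker\nu$, and $1-\delta\ge e^t/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:mainBV}]
The map $T$ is of class $V$ with $k=2$ and $b_1(0)=0$. Apply Theorem \ref{theo:BV} and Proposition \ref{prop:BVsharp}.
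\end{proof}

Finally, Theorem \ref{theo:BV} gives a simple size for the gap in Theorem \ref{theo:mainPM}, on part of the range.

\begin{coro}\label{coro:size}
Let $q>0$ and $\Lip(\varphi)\le\beta<\log2$. For every $0<\delta<1-e^\beta/2$, the transfer operator of $T_q$ has a spectral gap of size $\delta$ on $\Lip([0,1])$, with a constant depending on $q$, $\beta$ and $\delta$.
\end{coro}

\begin{proof}
The length of $b_w([0,1])$ tends to $0$ uniformly as $|w|\to\infty$, because a long word contains either many letters $\mathtt2$ or a long run of $\mathtt1$'s. The functions $\log b_1'$ and $\log b_2'$ are continuous on $[0,1]$. It follows that $\sup b_w'\le e^{o(n)}\inf b_w'$, uniformly over words of length $n$. The lengths of the intervals $b_w([0,1])$ add up to $1$, so $S_n:=\sum_{|w|=n}\Lip(b_w)\le e^{o(n)}$.

Let $r=\lambda e^\beta/2\ge e^{\sup\varphi}/2$. Then $D_{n,1}f(x,y)\le r^nS_n\Lip(f)|x-y|$. For Lipschitz $f\in\ker\nu$, Theorem \ref{theo:BV} and \eqref{eq:kernel} give $\lVert\rL^nf\rVert_\infty\le r^n\Lip(f)$. By \eqref{eq:telescope},
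\[\Lip(\rL^nf)\le r^n\Big(S_n+\beta e^\beta\sum_{j=1}^nS_j\Big)\Lip(f)\le r^ne^{o(n)}\Lip(f).\]
The eigenfunction is Lipschitz by Theorem \ref{theo:mainPM}.
\end{proof}

As $\beta\to0$, this lower bound and the upper bound $1-1/\Lambda(\beta)$ of Theorem \ref{theo:PM} both tend to $\frac12$. We do not know whether, for $\alpha=1$, every size below the upper bound is valid throughout $0<\beta<\beta_1$.

\end{document}
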